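\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Examples}
\numberwithin{equation}{section}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\fS{\mathfrak S}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cL{\mathcal L}
\newcommand\la{\lambda}
\newcommand\GL{\mathrm{GL}}
\newcommand\St{\mathrm{St}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\pr{pr}

\title{Decomposable Specht modules labelled by\\ $2$-quotient separated partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
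\maketitle

\begin{abstract}
We determine exactly which Specht modules labelled by $2$-quotient separated partitions are decomposable in characteristic $2$. To do this, we identify each of them with the tensor product of a Weyl module and a dual Weyl module. We also decompose completely the Specht modules $S^{(a,3,1^b)}$ with $a,b$ even, whose irreducible Specht summands were found by Dodge and Fayers.
\end{abstract}

\section{Introduction}

A Specht module $S^\la$ for the symmetric group $\fS_n$ is indecomposable unless the field has characteristic $2$ and $\la$ is $2$-singular \cite[Corollary 13.18]{james}. In that case no general criterion is known.

Murphy \cite{murphy} settled the question for hook partitions. Dodge and Fayers \cite{df} found the next examples, by determining which irreducible Specht modules are summands of $S^{(a,3,1^b)}$ for $a,b$ even. They observed that all examples then known were labelled by \emph{$2$-quotient separated} partitions, that is, staircases with horizontal dominoes added to the first few rows and vertical dominoes to the first few columns. Donkin and Geranios \cite{dg} wrote $S^\la$ as a sum of Young modules when dominoes are added only to the first row and the first column, and did the same for some of the modules $S^{(a,3,1^b)}$. Bessenrodt, Bowman and Sutton \cite{bbs} treated all $2$-quotient separated partitions for the Hecke algebra at $q=-1$ over $\mathbb C$, where these Specht modules are semisimple. That does not decide decomposability in characteristic $2$. In other directions, Geranios and Higgins \cite{gh} gave families with one-dimensional endomorphism algebra, and Hemmer \cite{hemmer} showed that only hook Specht modules can have a trivial summand.

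Our main result classifies the decomposable Specht modules for $\fS_n$ among all those with $2$-quotient separated labels. It rests on an equivalence of categories which turns such a Specht module into a tensor product of two modules for a general linear group. The same equivalence gives all the indecomposable summands of $S^{(a,3,1^b)}$, and so contains the main theorem of \cite{df}.

Several ideas are borrowed. The use of the Steinberg module to find Schur algebras inside symmetric group algebras goes back to Erdmann \cite{erdmann} and to Cline, Parshall and Scott; see Turner \cite{turner}, who also obtains such quotients of RoCK blocks. The exchange of exterior for symmetric powers, followed by projection to a block, comes from \cite{dg}. Muth, Speyer and Sutton \cite{mss} have a comparable description of certain level two Specht modules as tensor products.

Section \ref{backsec} collects the background, and Section \ref{resultsec} states the results. The equivalence is constructed in Section \ref{psisec}. Section \ref{rectsec} deals with the hardest family of tensor products, and Section \ref{decsec} completes the classification. We decompose $S^{(a,3,1^b)}$ in Section \ref{dfsec}, and end with some remarks in Section \ref{concsec}.

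\section{Background results}\label{backsec}

\emph{Throughout, $\F$ is an algebraically closed field of characteristic $2$.} We follow \cite{james} for partitions and Specht modules, and write $Y^\la$ for a Young module. The conjugate of $\la$ is $\la'$, and its number of non-zero parts is $\ell(\la)$. The node $(i,j)$ has \emph{content} $j-i$ and \emph{residue} $j-i$ modulo $2$. Two partitions have the same $2$-core if and only if the number of nodes of residue $0$ minus the number of residue $1$ is the same for both. We write $c^\nu_{\alpha\beta}$ for a Littlewood--Richardson coefficient, $K_{\eta\gamma}$ for a Kostka number, and $\epsilon_i$ for the $i$th unit vector.

\subsection{Polynomial modules}

Let $V$ have basis $e_1,e_2,\dots$ and dimension large compared with all degrees considered. We view polynomial $\GL(V)$-modules as polynomial functors, and write $X|_m$ for the $\GL_m$-module $X(\F^m)$. The simple, Weyl, dual Weyl and indecomposable injective modules are $L(\nu)$, $\Delta(\nu)$, $\nabla(\nu)$ and $I(\nu)$. For a composition $\gamma$, $\Sym^\gamma$ and $\Lambda^\gamma$ denote tensor products of symmetric and exterior powers. We use the following standard facts \cite{qschur,green,jantzen}.

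\begin{itemize}
\item Good filtrations are inherited by summands, tensor products and restrictions to Levi subgroups. Their factors can be ordered with the more dominant ones higher up, and $\nabla(\nu)$ occurs $\dim\Hom(\Delta(\nu),X)$ times in $X$. Contravariant duality $X\mapsto X^\circ$ gives the corresponding statements for Weyl filtrations.
\item $\Delta(\nu)$ is the submodule of $\Lambda^{\nu'}$ generated by $\bigotimes_s(e_1\wedge\dots\wedge e_{\nu'_s})$. We refer to the tensor factors as \emph{columns}.
\item $\Sym^\gamma$ is injective, and $I(\nu)$ occurs in it $\dim L(\nu)_\gamma$ times. For $\GL_2$, the weight $(x,y)$ with $x+y=|\nu|$ has multiplicity $1$ in $L(\nu)$ if $\binom{\nu_1-\nu_2}{x-\nu_2}$ is odd, and $0$ otherwise.
\item Simple modules in the same block are labelled by partitions with the same $2$-core.
\item Call $X$ \emph{$m$-good} if it has a good filtration whose factors $\nabla(\nu)$ all have $\ell(\nu)\le m$. For such $X$ and any $Y$,
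\begin{equation}\label{trunc}
\Hom_{\GL(V)}(Y,X)\cong\Hom_{\GL_m}(Y|_m,X|_m).
\end{equation}
\end{itemize}

Suppose $\gamma=\beta+t(\epsilon_i-\epsilon_{i+1})$ with $1\le t\le\beta_{i+1}$. The \emph{box maps} $\Sym^\gamma\to\Sym^\beta$ and $\Lambda^\gamma\to\Lambda^\beta$ comultiply degree $t$ out of factor $i$ and multiply it into factor $i+1$. For a partition $\beta$, the sum of all exterior box maps into $\Lambda^\beta$ has cokernel $\nabla(\beta')$ \cite[Theorem II.2.16]{abw}.

Let $E_{rs}$ be the matrix units of $\mathfrak{gl}(V)$. The Casimir element
\[
C=\sum_{r<s}E_{sr}E_{rs}+\sum_r\left(\binom{E_{rr}}2-(r-1)E_{rr}\right)
\]
is central in the hyperalgebra, and acts on $\Delta(\nu)$ as the sum of the contents of $\nu$.

\subsection{Three functors}

The \emph{Schur functor} $\cF=\Hom(V^{\otimes n},-)$ is exact, respects the decomposition by $2$-cores, and turns tensor products into induction products. We have $\cF\nabla(\la)=S^\la$, $\cF I(\la)=Y^\la$ and $\cF\Delta(\la)\cong S^{\la'}$, while $\cF L(\la)\ne0$ if and only if $\la$ is $2$-restricted. Since signs are trivial, $\cF\Sym^\gamma=\cF\Lambda^\gamma$, and the two kinds of box map have the same image under $\cF$.

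Let $\tau=(m-1,m-2,\dots,0)$ and $\St=\nabla(\tau)|_m$, and write $X^{[1]}$ for a Frobenius twist. The partitions with $2$-core $\tau$ and at most $m$ parts are the $\tau+2\nu$ with $\ell(\nu)\le m$. The \emph{Steinberg functor} $X\mapsto\St\otimes X^{[1]}$ is an equivalence from polynomial $\GL_m$-modules to those belonging to the core $\tau$. It sends the Weyl, dual Weyl, tilting and injective modules labelled by $\nu$ to those labelled by $\tau+2\nu$ \cite[II.3.19, II.10.5]{jantzen}.

Finally, let $T=\Lambda^w(V\otimes W)$ with $\dim W$ large. \emph{Ringel duality} $R=\Hom_{\GL(V)}(T,-)$ takes polynomial functors of degree $w$ to polynomial functors of degree $w$. It is exact and fully faithful on modules with a good filtration. It satisfies $R\nabla(\nu)=\Delta(\nu')$, and $R(X\otimes Y)\cong RX\otimes RY$ naturally \cite{tilting,touze}. Let $\cP^m_w$ be the category of modules of degree $w$ whose composition factors are of the form $L(\nu')$ with $\ell(\nu)\le m$. Then $T|_m$ is a full tilting module in degree $w$, and the action of $\GL(W)$ identifies the modules for $\End_{\GL_m}(T|_m)$ with $\cP^m_w$ \cite[\S3]{tilting}, \cite[\S4.2]{qschur}.

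\section{The main results}\label{resultsec}

Fix $m\ge1$ and let $\tau=(m-1,\dots,1,0)$. Given partitions $\alpha,\beta$ with $\ell(\alpha)+\ell(\beta)\le m$, let $\la(\alpha,\beta)$ be obtained from $\tau$ by adding $2\alpha_i$ nodes to row $i$ and $2\beta_j$ nodes to column $j$, for all $i,j$. These are the $2$-quotient separated partitions of James and Mathas \cite{jm}. Note that $\la(\alpha,\beta)'=\la(\beta,\alpha)$.

\begin{mdframed}
\begin{thm}\label{transfer}
Let $n=|\tau|+2w$. There is an exact, fully faithful functor $\Psi$ from $\cP^m_w$ to $\F\fS_n$-modules, with image closed under submodules and quotients, such that
\[
\Psi\bigl(\Delta(\alpha')\otimes\nabla(\beta')\bigr)\cong S^{\la(\alpha,\beta)}
\]
whenever $|\alpha|+|\beta|=w$ and $\ell(\alpha)+\ell(\beta)\le m$.
\end{thm}
\end{mdframed}

So the submodule lattice and endomorphism algebra of $S^{\la(\alpha,\beta)}$ do not depend on $m$. Our main result is the following classification.

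\begin{mdframed}
\begin{thm}\label{main}
$S^{\la(\alpha,\beta)}$ is indecomposable if and only if one of the following holds.
\begin{enumerate}
\item $\alpha$ or $\beta$ is empty.
\item One of $\alpha,\beta$ is $(1)$, and the addable nodes of the other all have the same residue.
\item $\alpha=(p^q)$ and $\beta=(r^s)$, where $q+s>2$ and $p+q+r+s$ is even.
\item $\alpha=(p)$, $\beta=(r)$ and $p\equiv r\pmod{2^l}$, where $2^l$ is the least power of $2$ exceeding $\min\{p,r\}$.
\end{enumerate}
\end{thm}
\end{mdframed}

The case where $\alpha$ and $\beta$ both have one part is known from \cite{murphy,dg}. Taking $m=3$, $\alpha=(\frac a2-1,1)$ and $\beta=(\frac b2)$ gives the family of \cite{df}.

\begin{cory}
Suppose $a\ge4$ and $b\ge2$ are even. Then $S^{(a,3,1^b)}$ is decomposable unless either $a=4$ and $b\equiv0\pmod4$, or $b=2$ and $a\equiv2\pmod4$. In these two cases it is indecomposable.
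\end{cory}

For this family we can list the summands. Call a partition $\mu$ of $a+b+3$ \emph{admissible} if it is $(u,v)$ with $v\le b+3$ or $(u,v,2)$ with $v\le b+1$, where in both cases $v$ is odd and $3\le v\le a-1$. Call an admissible $\mu$ \emph{special} if
\[
\mu=(u,v)\text{ with }u\equiv2,\ v\equiv3,\qquad\text{or}\qquad\mu=(u,v,2)\text{ with }u\equiv0,\ v\equiv1\pmod4.
\]

\begin{mdframed}
\begin{thm}\label{dfthm}
Suppose $a\ge4$ and $b\ge2$ are even.
\begin{enumerate}
\item If $a\equiv0\pmod4$, then $S^{(a,3,1^b)}\cong Z\oplus\bigoplus Y^\mu$, summing over the special $\mu$ with $\binom{u-v}{a-v}$ odd. The module $Z$ is indecomposable, and has a filtration in which the factors are the $S^\mu$ for non-special admissible $\mu$, each occurring once.
\item If $a\equiv2\pmod4$, then $S^{(a,3,1^b)}\cong\bigoplus Y^\mu$, summing over the admissible $\mu$ which are special or have three parts, and have $\binom{u-v}{a-v}$ odd.
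\end{enumerate}
\end{thm}
\end{mdframed}

Part (2) overlaps with the decompositions into Young modules in \cite{dg}, and we include it for completeness. The module $Z$ has the reducible Specht module $S^{(a+b-2,3,2)}$ as a factor. So picking out the irreducible $Y^\mu$ recovers \cite[Theorem 3.1]{df}, and shows that there are no other irreducible summands.

\begin{eg}
We have $S^{(8,3,1^6)}\cong Y^{(10,7)}\oplus Z$. Neither summand is irreducible, so this decomposition is not detected in \cite{df}. On the other hand, $m=4$ and $\alpha=\beta=(1^2)$ give the indecomposable module $S^{(5,4,2,2,1)}$, whose analogue in \cite{bbs} is a sum of three simple modules.
\end{eg}

\section{Specht modules as tensor products}\label{psisec}

\begin{mdframed}
\textbf{Notation for Section \ref{psisec}.} $m,w,n,\tau,\alpha,\beta$ are as in Theorem \ref{transfer}, and $\pr$ denotes projection onto the component with $2$-core $\tau$.
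\end{mdframed}

\subsection{Constructing the functor}

For a module $X$ of degree $w$, define the $\F\fS_n$-module
\[
\Phi X=\Hom_{\GL_m}\bigl(V^{\otimes n}|_m,\ \St\otimes(X|_m)^{[1]}\bigr).
\]
By \eqref{trunc}, if $\ell(\nu)\le m$ then
\begin{equation}\label{phi}
\Phi\nabla(\nu)\cong S^{\tau+2\nu},\qquad\Phi I(\nu)\cong Y^{\tau+2\nu}.
\end{equation}

\begin{propn}\label{psi}
There is an exact, fully faithful functor $\Psi$ on $\cP^m_w$, with image closed under submodules and quotients, such that $\Psi RX\cong\Phi X$ naturally for $m$-good $X$.
\end{propn}

\begin{proof}
Write $\pr V^{\otimes n}|_m=\St\otimes T_0^{[1]}$, where $T_0$ is tilting. The indecomposable summands of $V^{\otimes n}|_m$ are the tilting modules labelled by the $2$-regular partitions with at most $m$ parts \cite[\S4.3]{qschur}. Every $\tau+2\nu$ is $2$-regular, so $T_0$ is a full tilting module in degree $w$. Hence there is a Morita equivalence between $\End(T|_m)$ and $\End(T_0)$ which takes $\Hom(T|_m,X|_m)$ to $\Hom(T_0,X|_m)=\Phi X$. For $m$-good $X$, the first of these is $RX$ by \eqref{trunc}.

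The algebra $\F\fS_n$ surjects onto $\End_{\GL_m}(V^{\otimes n}|_m)$ \cite{dp}, and hence onto its direct factor $\End(T_0)$. Let $\Psi$ be the Morita equivalence followed by inflation.
\end{proof}

\subsection{Adding strips}

\begin{lemma}\label{strip}
Suppose $\ell(\alpha)+\ell(\eta)<m$. The partitions with $2$-core $\tau$ obtained by adding a vertical strip of size $2y$ to $\la(\alpha,\eta)$ are the $\la(\alpha,\zeta)$ with $\zeta/\eta$ a horizontal strip of size $y$.
\end{lemma}

\begin{proof}
Let $d=\ell(\eta)+1$. Then $\la(\alpha,\eta)$ does not contain $(m-d+1,d)$, and its column $d$ has length $m-d$. So a vertical strip adds at most one node to each of the first $m-d$ rows, and its other nodes extend the first $d$ columns. The first node added to any of these rows or columns has residue $m+1$. The core is therefore unchanged exactly when these rows receive nothing and each column $j\le d$ receives an even number of nodes, say $2(\zeta_j-\eta_j)$. These nodes form a vertical strip if and only if $\zeta_j\le\eta_{j-1}$ for all $j>1$.
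\end{proof}

Now let $d=\ell(\beta)$, and let $\gamma$ be a composition of $|\beta|$ into $d$ non-negative parts. Starting from $\nabla(\tau+2\alpha)$, tensor in turn with $\Sym^{2\gamma_1},\dots,\Sym^{2\gamma_d}$, applying $\pr$ after each step. Call the resulting summand of $\nabla(\tau+2\alpha)\otimes\Sym^{2\gamma}$ $\cS_\gamma$. Define $\cL_\gamma$ in the same way using exterior powers. Then $\cF\cS_\gamma=\cF\cL_\gamma$, and we call this module $M_\gamma$.

By Pieri's rule, Lemma \ref{strip} and its conjugate, both $\cS_\gamma$ and $\cL_\gamma$ have good filtrations, with multiplicities
\begin{equation}\label{mults}
(\cL_\gamma:\nabla(\la(\alpha,\eta)))=K_{\eta\gamma},\qquad
(\cS_\gamma:\nabla(\tau+2\nu))=\sum_\eta K_{\eta\gamma}c^\nu_{\alpha\eta}
\end{equation}
and no other factors. In particular $\cS_\gamma$ is $m$-good.

Suppose $\gamma=\beta+t(\epsilon_i-\epsilon_{i+1})$ with $1\le t\le\beta_{i+1}$. Tensoring the box map from $2\gamma$ to $2\beta$ with $\nabla(\tau+2\alpha)$, then restricting and projecting, gives maps $\cS_\gamma\to\cS_\beta$ and $\cL_\gamma\to\cL_\beta$. They induce the same map $\theta_\gamma:M_\gamma\to M_\beta$.

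\begin{lemma}\label{coker}
The cokernel of $\bigoplus_\gamma\theta_\gamma$ is isomorphic to $\Psi(\Delta(\alpha')\otimes\nabla(\beta'))$.
\end{lemma}

\begin{proof}
Squaring embeds $(\Sym^y)^{[1]}$ in $\Sym^{2y}$. For $\GL_m$ this gives an inclusion
\[
\St\otimes(\nabla(\alpha)\otimes\Sym^\gamma)^{[1]}\le\St\otimes\nabla(\alpha)^{[1]}\otimes\Sym^{2\gamma}=\nabla(\tau+2\alpha)\otimes\Sym^{2\gamma}.
\]
At each step of the construction of $\cS_\gamma$, the corresponding submodule belongs to the core $\tau$. So the left side lies in $\cS_\gamma|_m$, and equals it because the characters agree by \eqref{mults}.

A symmetric box map takes the coefficient of $\xi^t$ after the substitution $x\mapsto x+\xi y$ between two sets of variables. The coefficient of $\xi^{2t}$ in a square is the square of the coefficient of $\xi^t$. So the box map from $2\gamma$ to $2\beta$ restricts to the twist of the box map from $\gamma$ to $\beta$. By \eqref{trunc}, $\theta_\gamma$ is therefore the image under $\Phi=\Psi R$ of
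\[
1\otimes\mathrm{box}:\nabla(\alpha)\otimes\Sym^\gamma\longrightarrow\nabla(\alpha)\otimes\Sym^\beta.
\]
Multiplication and comultiplication of two symmetric powers span their respective Hom spaces, so $R$ sends them to non-zero multiples of their exterior counterparts. Thus $R(1\otimes\mathrm{box})$ is, up to a non-zero scalar, $1\otimes\mathrm{box}:\Delta(\alpha')\otimes\Lambda^\gamma\to\Delta(\alpha')\otimes\Lambda^\beta$. The result follows since $\Psi$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $\la=\la(\alpha,\beta)$. If $\eta\rhd\beta$ then $\la(\alpha,\eta)\lhd\la$. So by \eqref{mults} there is a surjection $\cL_\beta\to\nabla(\la)$. Moreover $\la$ is not a weight of any $\cL_\gamma$ with $\gamma\rhd\beta$, so $\Hom(\cL_\gamma,\nabla(\la))=0$. Applying $\cF$ and Lemma \ref{coker} gives a surjection
\[
\Psi(\Delta(\alpha')\otimes\nabla(\beta'))\longrightarrow S^\la.
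\]
It remains to compare dimensions. By \eqref{phi} and exactness, the left side has dimension $\sum_\nu c^\nu_{\alpha\beta}\dim S^{\tau+2\nu}$. Computing $\dim M_\gamma$ in two ways from \eqref{mults} gives
\[
\sum_\eta K_{\eta\gamma}\dim S^{\la(\alpha,\eta)}=\sum_\eta K_{\eta\gamma}\sum_\nu c^\nu_{\alpha\eta}\dim S^{\tau+2\nu}
\]
for all partitions $\gamma$ of $|\beta|$ with at most $d$ parts. The matrix $(K_{\eta\gamma})$ is unitriangular, so the terms with $\eta=\beta$ agree.
\end{proof}

\section{Two rectangles}\label{rectsec}

This section is devoted to the following result.

\begin{propn}\label{rect}
If $a+b+c+d$ is even and $\max\{a,c\}\ge2$, then $\Delta(a^b)\otimes\nabla(c^d)$ is indecomposable.
\end{propn}

By duality we may assume that $a\le c$, and that $b\le d$ if $a=c$. We argue by contradiction.

\begin{mdframed}
\textbf{Assumptions and notation for Section \ref{rectsec}.} $a,b,c,d$ are as above, $A=\Delta(a^b)$ and $B=\nabla(c^d)$. The module $N=A\otimes B$ decomposes as $N'\oplus N''$, where $N'\ne0$ and $N''$ contains the highest weight space. The projection onto $N'$ is $\pi$.
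\end{mdframed}

\subsection{The lowest layer of a summand}

Write $V=V_1\oplus V_2$, where $V_1$ is spanned by $e_1,\dots,e_d$. Indices $i$ will be at most $d$, and indices $k,k'$ greater than $d$. Let $G_0=\GL(V_1)\times\GL(V_2)$, and let $U$ be the group of block matrices $u(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Grade all modules by the degree in $V_2$, shown as a subscript. Then $A_j$ has a Weyl filtration for $G_0$ with factors
\[
\Delta(\kappa^*)\boxtimes\Delta(\kappa),\qquad\kappa^*=(a-\kappa_b,\dots,a-\kappa_1),
\]
one for each $\kappa\subseteq(a^b)$ with $|\kappa|=j$ and $\ell(\kappa^*)\le d$.

The module $B$ is spanned by the products of $c$ maximal minors of a generic matrix with $d$ rows. Specialising this matrix to $(1\mid z)$ identifies $B$ with the span of the products of $c$ minors of $z$, of any sizes, including the empty minor $1$. In this model $U$ acts by translation, and $E_{kk'}$ acts as $\sum_iz_{ik}\,\partial/\partial z_{ik'}$. Evaluation at $0$ is a homomorphism to $\det_{V_1}^c$ for the group of lower block triangular matrices.

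We regard elements of $N$ as $A$-valued polynomials in $z$. For $w\in A$ put $\tilde w(z)=u(z)^{-1}w$. Since $A\le(\Lambda^b)^{\otimes a}$, the coordinates of $\tilde w$ are combinations of products of $a$ minors of $z$. So $\tilde w\in N$, and $w\mapsto\tilde w$ is a $G_0$-isomorphism $A\otimes\det_{V_1}^c\to N^U$. Furthermore,
\begin{equation}\label{room}
z_{ik}\tilde w\in N\quad\text{if }a<c.
\end{equation}

Let $j$ be minimal with $N'_j\ne0$, and put $X=N'_j$. Then $X\le N^U$, so $\psi:w\mapsto\pi\tilde w$ is a split surjection $A_j\otimes\det_{V_1}^c\to X$. Let $h=\max\{b-d,0\}$. The lowest degree in $N$ is $ah$, and $N_{ah}$ is generated over $G_0$ by the highest weight vector. Hence $t=j-ah$ is positive.

\begin{lemma}\label{gen}
As a $\GL(V_2)$-module, $X$ is generated by its vectors of weight $(a^h,1^t)$.
\end{lemma}

\begin{proof}
The divided powers of the $E_{ki}$ generate $A$ from $A_{ah}$, and so generate $N$ from $A_{ah}\otimes B$. Since $\pi$ kills all degrees below $j$, $X$ is a quotient of $A_{ah}\otimes B_t$. For $\GL(V_2)$, this is a quotient of a sum of copies of $\Delta(a^h)\otimes V_2^{\otimes t}$. The latter module is a quotient of the tensor product of divided powers of type $(a^h,1^t)$, which is generated by a vector of that weight.
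\end{proof}

The next lemma is where the parity assumption enters.

\begin{lemma}\label{key}
Suppose $w_{ik}\in A_{j-1}$ and $\phi=\sum z_{ik}\tilde w_{ik}$ lies in $N$. Then $\psi(\sum E_{ki}w_{ik})=0$.
\end{lemma}

\begin{proof}
First we show that $C$ acts on $N^U$ as a scalar. Over $\Q$, it acts on the constituent labelled by $\kappa$ as the content sum of $((c^d)+\kappa^*,\kappa)$. A node of $\kappa$ of content $g$ contributes a node of content $g-d$. It also removes a node of content $a+c-b-g$ from the $b\times a$ rectangle in columns $c+1,\dots,c+a$. So in degree $j'$ we have
\[
C=c_0+2C_2-j'(a+c+d-b),
\]
where $c_0$ is a fixed integer and $C_2$ is the Casimir element of $\GL(V_2)$. These operators preserve the integral form of $A$, so over $\F$ we get $C=c_0$ on $N^U$.

For $u\in U$ we have $u\phi-\phi\in N^U$, so $(C-c_0)\phi\in N^U$. Now $C$ is $\sum E_{ki}E_{ik}$ plus an element of the hyperalgebra of $G_0$. Also $\phi(0)=0$ and $E_{ik}\phi=\tilde w_{ik}$. So the value of $(C-c_0)\phi$ at $0$ is $w=\sum E_{ki}w_{ik}$, which means that $(C-c_0)\phi=\tilde w$. Finally $\pi\phi\in X\le N^U$, so $\pi\tilde w=(C-c_0)\pi\phi=0$.
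\end{proof}

\subsection{The case $a<c$}

Suppose $w\in A_j$ has $\GL(V_2)$-weight $(a^h,1^t)$, and let $k=d+h+t$. The highest weight vector of $A$ involves only $e_1,\dots,e_{d+h}$. So $A$ is generated from its part involving only these vectors by the divided powers of the commuting operators $E_{sr}$ with $r\le d+h<s$. Since $e_k$ occurs once in $w$, we can write $w=\sum_{r\le d+h}E_{kr}w_r$ with the $w_r$ of the appropriate weights. If $r>d$, the weight of $w_r$ has an entry $a+1$, so $w_r=0$.

Hence $\psi(w)=0$, by \eqref{room} and Lemma \ref{key}. Lemma \ref{gen} now gives $X=0$, a contradiction.

\subsection{The case $a=c$}

Now $a\ge2$, $b\le d$, $h=0$ and $b\equiv d\pmod2$. We use induction on $b$, the case $b=0$ being trivial. Put
\[
\nu=((2a-1)^b,a^{d-b},1^b).
\]

\begin{lemma}\label{layer}
We have $j=b$ and $X\cong\Delta((2a-1)^b,a^{d-b})\boxtimes\Lambda^b$. In particular, $\nu$ is a maximal weight of $N'$.
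\end{lemma}

\begin{proof}
Being a summand of $N^U$, $X$ has a Weyl filtration with factors labelled by some of the partitions $\kappa$ above. The part of $N$ of degree $2a$ in $e_1$ is $\Delta(a^{b-1})\otimes\nabla(a^{d-1})$ for the general linear group on the other basis vectors. This is indecomposable by induction, so it lies in $N''$. Hence each $\kappa$ occurring in $X$ has $\kappa_1^*<a$, that is, exactly $b$ parts.

Take $w\in A_j$ and $k\ne k'$. Letting $E_{kk'}$ act on the factor $B$ alone sends $\tilde w$ to $\sum_iz_{ik}\widetilde{E_{ik'}w}$, so this element lies in $N$. By Lemma \ref{key}, $\psi(\sum_iE_{ki}E_{ik'}w)=0$. On the other hand, over $\Q$ the operator $\sum E_{rs}\otimes E_{sr}$ on $V\otimes A$ is diagonalisable with eigenvalues $a$ and $-b$. The resulting quadratic relation gives
\[
\sum_rE_{kr}E_{rk'}=(\dim V+a-b)E_{kk'}\quad\text{on }A,
\]
where $r$ runs over all indices. So $\sum_{r>d}E_{kr}E_{rk'}$ is a multiple of $E_{kk'}$ on $X$, and therefore on each $\Delta(\kappa)$ occurring in $X$.

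This forces $\kappa$ to be a rectangle. Indeed, renumber the basis of $V_2$ from $1$, take $k'=1$ and $k>b$, and apply both operators to the highest weight vector of $\Delta(\kappa)\le\Lambda^{\kappa'}$. Suppose the last column is shorter than the first. Consider the basis vector obtained by replacing $e_b$ with $e_k$ in the first column, and $e_1$ with $e_b$ in the last. It has coefficient $1$ under the first operator, and $0$ under $E_{k1}$, which is impossible.

So $X$ has the single factor $\kappa=((j/b)^b)$. By Lemma \ref{gen} we have $\cF L(\kappa)\ne0$, so $\kappa$ is $2$-restricted and $j=b$.
\end{proof}

\begin{lemma}\label{onedim}
The integer $b$ is odd, and the spaces $\Hom(\Delta(\nu),N)$ and $\Hom(N,\nabla(\nu))$ are one-dimensional.
\end{lemma}

\begin{proof}
Let $v$ be the highest weight vector of $A$, and $H$ the weight space of $A$ of weight $((a-1)^b,0^{d-b},1^b)$. It is spanned by the vectors $\prod_{i=1}^bE_{d+\sigma(i),i}\,v$ for $\sigma\in\fS_b$. Two copies of $\fS_b$ act on $H$, permuting $e_1,\dots,e_b$ and $e_{d+1},\dots,e_{d+b}$. As a bimodule $H$ is a quotient of $\F\fS_b$, so it is an algebra.

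The decomposition of $N^U$ splits $H$ into two-sided ideals $H'\oplus H''$, and $\dim H'=1$ by Lemma \ref{layer}. So $H'$ is the trivial module, and $H''$ has no trivial composition factor for the second copy of $\fS_b$. If $b\ge2$, the Weyl factor labelled by $(2,1^{b-2})$ gives a subquotient $\cF\Delta(2,1^{b-2})\cong S^{(b-1,1)}$ of $H''$. This has a trivial composition factor when $b$ is even, so $b$ is odd.

A highest weight vector of weight $(1^b)$ for $\GL(V_2)$ is fixed by the second $\fS_b$, and the fixed space in $H$ is $H'$. This proves the statement for $\Hom(\Delta(\nu),N)$.

The other space consists of the highest weight vectors of weight $\nu$ in $N^\circ=\nabla(a^b)\otimes\Delta(a^d)$, and is non-zero by Lemma \ref{layer}. Since $\nabla(a^b)$ has a unique line of highest weight vectors, such a vector is determined by its component along that line. This component is a $\GL(V_2)$-highest weight vector in $\Delta(a^d)$ of weight $((a-1)^b,a^{d-b},1^b)$. Deleting the $d-b$ entries equal to $a$ identifies this weight space with $H$, so the same argument applies.
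\end{proof}

\begin{proof}[Proof of Proposition \ref{rect}]
Only the case $a=c$ remains. Let $N_\Z=\Delta_\Z(a^b)\otimes\nabla_\Z(a^d)$. The irreducible module of highest weight $\nu$ occurs once in $N_\Q$. Let $P$ be the projection onto it, restricted to the weight space $\nu$. Then $P=x_0y_0/y_0(x_0)$, where $x_0$ is a primitive integral highest weight vector and $y_0$ is a primitive integral functional. The reductions of $x_0$ and $y_0$ span the two spaces in Lemma \ref{onedim}. Because $\nu$ is a maximal weight of the summand $N'$, the composition $\Delta(\nu)\to N\to\nabla(\nu)$ is non-zero. So $y_0(x_0)$ is odd, and $P$ is defined over $\Z_{(2)}$. We obtain a contradiction by computing one of its entries.

We may work with $\GL_{b+d}$. Take a generic square matrix of size $b+d$, with determinant $\delta$. Let $p_S$ be the maximal minor of its first $b$ rows with column set $S$, and $q_S$ the same for its last $d$ rows. Put $p=p_{[1,b]}$ and $q=q_{[1,d]}$. Then $N_\Q$ is spanned by the products of $a$ minors of each kind. The lattices $\Delta_\Z$ are generated by $p^a$ and $q^a$, and the lattices $\nabla_\Z$ are spanned by the products of minors.

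The form $\langle F,G\rangle=(F(\partial)G)(0)$ is contravariant. After division by $\|p^aq^a\|^2$, it pairs $N_\Z$ integrally with $\nabla_\Z(a^b)\otimes\Delta_\Z(a^d)$. Put
\[
F_0=\delta\,p^{a-1}q^{a-1},\qquad F_1=p^a\,q^{a-1}q_{[b+1,b+d]},\qquad F_2=p^{a-1}p_{[d+1,b+d]}\,q^a.
\]
Then $F_0$ is a highest weight vector of weight $\nu$, $F_1$ lies in $N_\Z$, and $F_2$ lies in the dual lattice. The Laplace expansion of $\delta$ gives $\langle F_0,F_r\rangle=\pm\|F_r\|^2$ for $r=1,2$.

We use the Capelli identity \cite{hu} in the following form. Suppose $D$ is a $k\times k$ minor, and $F$ is a highest weight vector of weight $\mu$ for $\GL_k$ acting on the columns of the corresponding submatrix. Then $\|DF\|^2=\prod_{i=1}^k(\mu_i+k-i+1)\,\|F\|^2$. Write $(s)_r=s(s+1)\cdots(s+r-1)$. In units of $\|p^{a-1}q^{a-1}\|^2$, we find
\begin{align*}
\|F_0\|^2&=(2a+d-1)_b\,(a+b)_{d-b}\,b!,&\|F_2\|^2&=b!\,(a)_d,\\
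\|F_1\|^2&=(a)_b\,(a+b)_{d-b}\,b!,&\|p^aq^a\|^2&=(a)_b\,(a)_d.
\end{align*}
Therefore
\[
\frac{\langle PF_1,F_2\rangle}{\|p^aq^a\|^2}=\pm\frac{\|F_1\|^2\,\|F_2\|^2}{\|F_0\|^2\,\|p^aq^a\|^2}=\pm\binom{2a+b+d-2}{b}^{-1}.
\]
Since $b$ is odd and $b+d$ is even, this binomial coefficient is even. So $P$ is not defined over $\Z_{(2)}$.
\end{proof}

\section{Decomposability of Specht modules}\label{decsec}

We first show that most of our tensor products are split by the blocks of $\GL(V)$.

\begin{propn}\label{cores}
Suppose $\alpha,\beta$ are non-empty and all $\nu$ with $c^\nu_{\alpha\beta}\ne0$ have the same $2$-core. Then either condition (2) of Theorem \ref{main} holds, or $\alpha=(p^q)$ and $\beta=(r^s)$ with $p+q+r+s$ even.
\end{propn}

\begin{proof}
Say that $\nu$ \emph{occurs} if $c^\nu_{\alpha\beta}\ne0$. If $\nu$ and $\nu-\epsilon_1+\epsilon_k$ both occur, the node moved must keep its residue, so
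\begin{equation}\label{move}
\nu_1+\nu_k\equiv k\pmod2.
\end{equation}
The triples with non-zero Littlewood--Richardson coefficient are closed under addition \cite{zel}. Also, the product of two columns of total length $k$ contains $(2,1^{k-2})$ and $(1^k)=(2,1^{k-2})-\epsilon_1+\epsilon_k$.

Suppose $\alpha$ has two different columns of lengths $g,g'$, and $\beta$ has two of lengths $h,h'$. Put $k=g+h$ and $k'=g'+h'$. Let $\nu$ be the sum of $(2,1^{k-2})$, $(2,1^{k'-2})$ and the remaining columns of $\alpha$ and $\beta$. Then
\[
\nu,\qquad\nu-\epsilon_1+\epsilon_k,\qquad\nu-\epsilon_1+\epsilon_{k'},\qquad\nu-2\epsilon_1+\epsilon_k+\epsilon_{k'}
\]
all occur. If $k\ne k'$, then \eqref{move} for the first two contradicts \eqref{move} for the last two. So $g+h=g'+h'$, and by symmetry $g+h'=g'+h$. Hence $\alpha$ and $\beta$ are rectangles. By conjugation, the same holds if each has at least two rows.

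Otherwise, one of $\alpha,\beta$ is a single column and one is a single row. Then either both are rectangles, or one is $(1)$. In the latter case Pieri's rule gives condition (2). Finally, if $\alpha=(p^q)$ and $\beta=(r^s)$, apply the construction above to one pair of columns. Then \eqref{move} holds with $k=q+s$, $\nu_1=p+r$ and $\nu_k=0$.
\end{proof}

The next result belongs to the theory of translation functors of Brundan and Kleshchev \cite{bk}; we give a direct proof.

\begin{propn}\label{node}
If the addable nodes of $\eta$ all have the same residue, then $\Delta(\eta)\otimes V$ is indecomposable.
\end{propn}

\begin{proof}
Let the addable nodes lie in rows $r_1<r_2<\cdots$, and let $v\in\Delta(\eta)$ be a highest weight vector. Let $N_t$ be the submodule generated by the $v\otimes e_i$ with $i<r_{t+1}$. These form a Weyl filtration, with $N_t/N_{t-1}\cong\Delta(\eta+\epsilon_{r_t})$ generated by $v\otimes e_{r_t}$. An idempotent endomorphism preserves this filtration, and acts on each factor as $0$ or $1$. So if the module is decomposable, some $N_t/N_{t-2}$ is a direct sum of two Weyl modules. By hypothesis, $C$ then acts on it as a scalar $c_0$.

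Put $r=r_{t-1}$, $s=r_t$ and $w=v\otimes e_r$. We have $(C-c_0)(v\otimes e_s)=\sum_{i<s}E_{si}(v\otimes e_i)$, which modulo $N_{t-2}$ equals
\[
E_{sr}w+\sum_{r<i<s}E_{si}E_{ir}w\in\Delta(\eta+\epsilon_r).
\]
Embed this Weyl module in a tensor product of exterior powers. Consider the basis vector obtained from $w$ by replacing $e_r$ with $e_s$ in column $\eta_r$. It has coefficient $1$ in $E_{sr}w$. It does not appear in the other terms, because each $E_{ir}$ removes $e_r$ from column $\eta_r+1$. So $C\ne c_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{transfer} we may replace the Specht module with $N=\Delta(\alpha')\otimes\nabla(\beta')$. This is indecomposable in case (1). It is indecomposable in case (2) by Proposition \ref{node} and duality, and in case (3) by Proposition \ref{rect}.

Conversely, if $N$ is indecomposable then it lies in one block. Its character is $\sum_\nu c^\nu_{\alpha\beta}s_{\nu'}$. So by Proposition \ref{cores}, either one of (1)--(3) holds, or $\alpha=(p)$ and $\beta=(r)$.

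In this last case $N\cong R(\Sym^p\otimes\Sym^r)$. Its number of summands is therefore the number of $i$ with $0\le i\le\min\{p,r\}$ and $\binom{|p-r|+2i}i$ odd. If $2^l$ divides $p-r$, this binomial coefficient is congruent to $\binom{2i}i$, so only $i=0$ contributes. Otherwise the largest power of $2$ dividing $p-r$ is a second such $i$.
\end{proof}

\section{The summands of $S^{(a,3,1^b)}$}\label{dfsec}

\begin{mdframed}
\textbf{Notation for Section \ref{dfsec}.} $a=2x+2$ and $b=2y$ with $x,y\ge1$; $m=3$; and $M=\nabla(x,1)\otimes\Sym^y$.
\end{mdframed}

Since $RM=\Delta((x,1)')\otimes\Lambda^y$, we have $S^{(a,3,1^b)}\cong\Phi M$. By Proposition \ref{psi} and \eqref{phi}, it is enough to decompose $M$. By Pieri's rule, $M$ has a good filtration with one factor $\nabla(\nu)$ for each admissible $\mu=\tau+2\nu$. Such a $\mu$ is special precisely when $\nu\equiv(0,1,0)$ or $(1,0,1)$ modulo $2$, that is, when $\nu$ has $2$-core $(2,1)$ or $(3,2,1)$. In that case we call $\nu$ special too.

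Multiplication $\Sym^x\otimes V\to\Sym^{x+1}$ gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow M\longrightarrow I_0\longrightarrow I_1\longrightarrow0,\qquad I_0=\Sym^x\otimes\Sym^y\otimes V,\quad I_1=\Sym^{x+1}\otimes\Sym^y.
\end{equation}
If $x$ is even, this is split by comultiplication, and $M$ is injective.

\subsection{Endomorphisms}

View $I_0$ as the part of $\F[X_r,Y_r]\otimes\Lambda(\theta_r)$ of degree $(x,y,1)$, where $r$ indexes the basis of $V$. Define the $\GL(V)$-equivariant operators
\[
e=\sum X_r\partial_{Y_r},\qquad f=\sum Y_r\partial_{X_r},\qquad\iota_X=\sum X_r\partial_{\theta_r},\qquad d_X=\sum\theta_r\partial_{X_r},
\]
and define $\iota_Y,d_Y$ similarly. Write $e^{(j)},f^{(j)}$ for divided powers. In degree $(x,y,1)$, $M$ is both the kernel and the image of the Koszul differential $\iota_X$. So for $j\ge0$ we have homomorphisms $I_0\to M$ given by
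\[
P_j=\iota_Xd_Xf^{(j)}e^{(j)},\qquad Q_j=\iota_Xd_Yf^{(j+1)}e^{(j)}.
\]

\begin{lemma}\label{span}
$\End(M)$ is spanned by the identity and the restrictions of the $P_j$ and $Q_j$.
\end{lemma}

\begin{proof}
For a functor $W$, let $W^{(y)}(V)$ be the part of $W(V\oplus\F)$ of degree $y$ in $\F$. There is a natural adjunction $\Hom(W,W'\otimes\Sym^y)\cong\Hom(W^{(y)},W')$. Put $H=\Sym^x\otimes\Sym^y$. We have $M^{(y)}=\bigoplus_j\nabla(x,1)^{(j)}\otimes\Sym^j$. The natural map $M^{(y)}\to H^{(y)}\otimes V$ is an isomorphism on each summand with $j\ge1$, because $\nabla(x,1)^{(j)}\cong\Sym^{x-j}\otimes V$. The summand with $j=0$ is $\nabla(x,1)$, whose endomorphisms are scalars. So, after subtracting a scalar, an endomorphism of $M$ comes from a homomorphism $g:H^{(y)}\otimes V\to\nabla(x,1)\le\Sym^x\otimes V$.

The standard basis for homomorphisms between products of symmetric powers shows that
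\[
g(h\otimes\theta_r)=g_0(h)\theta_r+X_r\,g_1(h)
\]
for some $g_0:H^{(y)}\to\Sym^x$ and $g_1:H^{(y)}\to\Sym^{x-1}\otimes V$. The condition $\iota_Xg=0$ gives $g_0=\iota_Xg_1$, so $g(h\otimes\theta_r)=\iota_X(g_1(h)\theta_r)$. Undoing the adjunction, our endomorphism is the restriction of a map $h\otimes\theta_r\mapsto\iota_X(g_2(h)\theta_r)$, with $g_2:H\to\Sym^{x-1}\otimes\Sym^y\otimes V$. Such maps $g_2$ come from the hyperalgebra of $\GL_3$. By the PBW theorem they are spanned by the $d_Xf^{(j)}e^{(j)}$ and $d_Yf^{(j+1)}e^{(j)}$.
\end{proof}

For each factor $\nabla(\nu)$ of $M$, the space $\Hom(\Delta(\nu),M)$ is one-dimensional. The action on it defines an algebra homomorphism $\chi_\nu:\End(M)\to\F$.

\begin{lemma}\label{eigen}
Suppose $x$ is odd. Then $\chi_\nu$ vanishes on all the $P_j$ and $Q_j$ if and only if $\nu$ is not special.
\end{lemma}

\begin{proof}
The highest weight vectors and the operators are defined over $\Z$, so we compute the eigenvalues over $\Q$. We use the relations $[e,\iota_X]=0$ and $f^{(j)}\iota_X=\iota_Xf^{(j)}+\iota_Yf^{(j-1)}$, together with the anticommutators
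\[
\{\iota_X,d_X\}=\deg_X+\deg_\theta,\quad\{\iota_Y,d_Y\}=\deg_Y+\deg_\theta,\quad\{\iota_X,d_Y\}=e,\quad\{\iota_Y,d_X\}=f.
\]
Put $i=\nu_1-x$ and $i'=x-\nu_2$. In an irreducible $\mathfrak{gl}_2$-module, take a vector $i$ steps below the top and $i'$ steps above the bottom. The operators $f^{(j)}e^{(j)}$ and $ef^{(j+1)}e^{(j)}$ act on it as
\[
c_j=\binom ij\binom{i'+j}j,\qquad c'_j=(j+1)c_{j+1}+(i'-i+j)c_j=i'\binom{i+1}{j+1}\binom{i'+j}j
\]
respectively. The integer $jc_j$ is divisible by $i$ and by $i'+1$, and $c_1=i(i'+1)$. The integer $c'_j$ is divisible by $i'$ and by $i+1$, and $c'_0=i'(i+1)$.

Suppose $\nu_3=1$. The highest weight vectors of weight $\nu$ and $\theta$-degree $1$ form the irreducible $\mathfrak{gl}_2$-module labelled by $(\nu_1,\nu_2)$. They are killed by $\iota_X$, since there are none in $\theta$-degree $0$. Hence $P_j$ and $Q_j$ have eigenvalues $(x+1)c_j$ and $c'_j$. These are all even unless $i$ is even and $i'$ is odd, in which case $c'_0$ is odd.

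Suppose $\nu_3=0$. The highest weight vector in $M$ is $\iota_Xw$, where $w$ is a highest weight vector of degree $(x-1,y,2)$. Those of $\theta$-degree $2$ form the $\mathfrak{gl}_2$-module labelled by $(\nu_1-1,\nu_2-1)$. They are killed by $d_X$ and $d_Y$, since there are none in $\theta$-degree $3$. The relations above show that $P_j$ and $Q_j$ have eigenvalues
\[
(x+1+j)c_j\qquad\text{and}\qquad c'_j+(y+2)c_j=(j+1)c_{j+1}+(x+1+j)c_j.
\]
These are all even unless $i$ is odd and $i'$ is even, in which case $P_1$ has odd eigenvalue. In both cases the exceptional $\nu$ are exactly the special ones.
\end{proof}

\subsection{Identifying the summands}

\begin{proof}[Proof of Theorem \ref{dfthm}]
Suppose first that $x$ is odd, and fix a decomposition of $M$ into indecomposables. If $\nabla(\nu)$ is a factor of a summand $M'$, then $\chi_\nu$ is $1$ on the projection onto $M'$ and $0$ on the other projections. By Lemmas \ref{span} and \ref{eigen}, all non-special $\nu$ give the same $\chi_\nu$. So they all belong to one summand. This summand has no special factor, as those lie in other blocks, and we let $Z$ be its image under $\Phi$.

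If $\nu$ is special, then some $P_j$ or $Q_j$ gives a map $I_0\to M'$ whose restriction to $M'$ is not nilpotent. This restriction is an automorphism, so $M'$ is a summand of $I_0$ and is injective.

Thus \eqref{ses} splits in the special blocks when $x$ is odd, and in all blocks when $x$ is even. In these blocks, the multiplicity of $I(\nu)$ in $M$ is
\[
\dim L(\nu)_{(x,y,1)}-\dim L(\nu)_{(x+1,y,0)}.
\]
If $\nu_3=1$, the second term vanishes. Removing a determinant shows that the first is the multiplicity of $(x,y)$ in $L(\nu_1,\nu_2)|_2$, which is $\binom{\nu_1-\nu_2}{x-\nu_2}$ modulo $2$.

If $\nu_3=0$, write $L(\nu)=L(\nu^0)\otimes L(\nu^1)^{[1]}$ with $\nu^0$ $2$-restricted. The difference is the coefficient of $t_1^xt_2^y$ in $g\cdot\operatorname{ch}(L(\nu^1)|_2)(t_1^2,t_2^2)$, where
\[
g=-t_1^{-1},\quad-t_1^{-1}t_2,\quad t_1,\quad t_1(t_1+t_2)\qquad\text{for}\qquad\nu^0=\varnothing,\quad(1),\quad(1^2),\quad(2,1).
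\]
The first three cases are not special, and give $0$ when $x$ is even. The last gives the multiplicity of $(x,y+1)$ in $L(\nu)|_2$, which is again $\binom{\nu_1-\nu_2}{x-\nu_2}$ modulo $2$.

Finally, $u=2\nu_1+2$ and $v=2\nu_2+1$, so $\binom{u-v}{a-v}\equiv\binom{\nu_1-\nu_2}{x-\nu_2}\pmod2$. Applying $\Phi$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{concsec}

\subsection{Specht filtrations}

Dodge and Fayers \cite[\S8.1]{df} speculate that every summand of a Specht module has a Specht filtration. This holds for $S^{\la(\alpha,\beta)}$ whenever $\beta=(y)$ has one part. Indeed, the module is then $\Phi(\nabla(\alpha)\otimes\Sym^y)$, and summands inherit good filtrations. In general $\Delta(\alpha')\otimes\nabla(\beta')$ need have neither a good nor a Weyl filtration, so these modules are a natural place to test the speculation.

\subsection{Remaining questions}

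Theorem \ref{main} decides decomposability for every pair $\alpha,\beta$, but it does not list the summands. Theorem \ref{transfer} reduces that problem to one about tensor products for the Schur algebra. We say nothing about partitions which are not $2$-quotient separated, such as $(a,3,1^b)$ with $a$ or $b$ odd. The examples in \cite{bbs} indicate that the separated partitions are not the whole story.

\end{document}
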